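# Asymptotic total geodesy of pluriharmonic maps into symmetric spaces and applications to curves leaving a period domain

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the boundary behavior of a pluriharmonic map into an arbitrary symmetric space of the noncompact type, at a general point of a strongly pseudoconvex hypersurface across which the map is real-meromorphic. Either the map is bounded, or it is asymptotically a homothety, with a constant taken from a finite set, and its second fundamental form vanishes asymptotically in the complex normal direction. In particular, harmonic maps of surfaces are asymptotically totally geodesic. The proof produces a homogeneous limit by rescaling and extracts an $\mathfrak{sl}_2$-triple from it by a trace inequality. It follows that a horizontal holomorphic curve crossing the boundary of any period domain is asymptotically totally geodesic, and that the closure of its image in the arithmetic quotient contains a horizontal $SL_2$-orbit.

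## 1 Introduction

Let $\mathcal P$ be the space of positive definite Hermitian $N\times N$ matrices, with the metric $ds^2=\operatorname{tr}(h^{-1}dh)^2$. After rescaling its factors, every Riemannian symmetric space of the noncompact type is a totally geodesic submanifold of such a space. We are concerned with the behavior at infinity of harmonic maps into $\mathcal P$.

For targets of rank one, the constraints which harmonicity imposes at the ideal boundary were found by Li–Tam [LT93] and Donnelly [Do94]. In higher rank, the closest results concern holomorphic curves in a bounded symmetric domain. Following Mok [Mo09, Mo14], Chan–Mok [CM22] proved that such a curve, if it continues across the boundary, is asymptotically totally geodesic at a general boundary point. Their proof depends on characteristic subdomains, on the classification of bounded symmetric domains and on the Poincaré–Lelong equation. They also note that, by the examples of [Mo16], the statement fails in dimension at least two.

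Two problems remain. Does asymptotic total geodesy hold without a Hermitian symmetric target, in particular for horizontal curves in period domains? And what replaces it in higher dimension? We answer the first, and we answer the second along strongly pseudoconvex hypersurfaces.

Let $U\subset\mathbb C^n$ be a domain and let $M=\{r=0\}\subset U$ be a connected real-analytic hypersurface, with $dr\ne0$. Assume that $U^+=\{r>0\}$ is strongly pseudoconvex along $M$; for $n=1$ this is no condition. Near $M$ we equip $U^+$ with the Kähler metric
$$g_r=4\sum(-\log r)_{i\bar j}\,dz_i\,d\bar z_j .$$
Let $\nu$ be a real-analytic vector field with $dr(\nu)=1$ and $dr(J\nu)=0$. A map $h:U^+\to\mathcal P$ is *real-meromorphic* if its entries are quotients of real-analytic functions on $U$. A property holds at a *general* point of $M$ if it holds outside a closed set which is locally contained in a proper real-analytic subset. Put
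$$\Lambda_N=\Big\{\tfrac13\sum_i d_i(d_i^2-1)\ :\ d_i\in\mathbb Z_{>0},\ \sum_i d_i=N\Big\}\subset\mathbb Z_{\ge0}.$$

**Theorem 1.** *Let $h:U^+\to\mathcal P$ be pluriharmonic and real-meromorphic. For a general point $b\in M$ there is $\lambda\in\Lambda_N$ such that, as $z\to b$ in $U^+$,*

1. *$h^*ds^2-\lambda g_r\to0$;*
2. *$\nabla dh(r\nu,\cdot)\to0$ and $\nabla dh(rJ\nu,\cdot)\to0$,*

*where norms are taken with respect to $g_r$ and $ds^2$. Moreover, $\lambda=0$ if and only if $h$ is bounded near $b$. In particular, $\nabla dh\to0$ when $n=1$.*

The remaining components of $\nabla dh$ also converge, and their limit is given by formula (8) below.

Now let $D\subset\check D$ be a period domain of polarized real Hodge structures on a vector space of dimension $N$, together with its compact dual. We give $D$ the invariant metric normalized in Section 5.1.

**Theorem 2.** *Let $\mu:U\to\check D$ be holomorphic and horizontal, with $\mu(U^+)\subset D$ and $\mu(M)\subset\partial D$. Let $b\in M$ be a general point. Then $\mu|_{U^+}$ is an immersion near $b$, and the induced metric is asymptotic to $\lambda g_r$ for some positive $\lambda\in\Lambda_N$. The second fundamental form $\sigma$ satisfies $\sigma(v,\cdot)\to0$ for unit vectors $v\in\mathbb C\nu$.*

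*If $n=1$, then $\sigma\to0$ and the Gaussian curvature tends to $-1/\lambda$.*

By a *horizontal geodesic disc* we mean the image of a holomorphic, horizontal, totally geodesic embedding of the upper half-plane into $D$. Suppose that the polarization $S$ is integral on a lattice $V_{\mathbb Z}$. Let $\Gamma=\operatorname{Aut}(V_{\mathbb Z},S)$ and let $\pi:D\to\Gamma\backslash D$ be the projection.

**Theorem 3.** *In the situation of Theorem 2, let $n=1$. Then the topological closure of $\pi(\mu(U^+))$ contains the image of a horizontal geodesic disc. It therefore contains the image of a closed orbit of finite volume of a connected subgroup of $\operatorname{Aut}(V_{\mathbb R},S)$ whose Lie algebra contains $\mathfrak{sl}_2(\mathbb R)$.*

For Shimura varieties, the Zariski closures of holomorphic curves crossing the boundary were studied with o-minimal methods by Ullmo–Yafaev [UY18a] and Giacomini [Gi18]. The problem of topological closures was raised in [UY18b]. In Theorem 3 the quotient $\Gamma\backslash D$ need be neither algebraic nor compact, and the curve need not be algebraic.

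The method is as follows. We write $h=a^*a$ with $a$ triangular, which amounts to using horospherical coordinates, as in [LT93]. A gradient estimate shows that $da\,a^{-1}$ has boundary values in a frame adapted to $g_r$. We then rescale. This technique goes back to Wong [Wo77] and Pinchuk [Pi91], and was applied to curves at a general boundary point in [CM22]. The limit is the orbit of a solvable group, so that pluriharmonicity becomes a matrix equation. That equation is a scale-invariant reduction of Nahm type, and its relation with $\mathfrak{sl}_2$-triples is familiar from Schmid [Sc73] and Kronheimer [Kr90]. We solve it directly in Lemma 7. No classification is used.

We do not treat Levi-degenerate hypersurfaces or the exceptional points of $M$, and Theorem 3 does not determine the whole closure. We know of no place where the two problems above were formulated as conjectures.

## 2 Preliminaries

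### 2.1 The triangular frame

For a smooth map $h$ into $\mathcal P$, write $h=a^*a$, where $a$ is upper triangular with positive diagonal. Put
$$\theta=da\,a^{-1},\qquad \psi=\theta+\theta^*,\qquad A=\tfrac12(\theta-\theta^*).$$
Then
$$d\theta=\theta\wedge\theta. \tag{1}$$
We use the inner product $\langle B,C\rangle=\operatorname{tr}(BC^*)$ on matrices. Since $\theta$ is upper triangular with real diagonal, $\|\theta(\xi)\|\le\|\psi(\xi)\|$.

We identify a tangent vector $a^*va$ of $\mathcal P$ at $h$ with the Hermitian matrix $v$. This identification is isometric and takes $dh$ to $\psi$. The Levi-Civita derivative along a curve is
$$V\mapsto\dot V-\tfrac12(\dot hh^{-1}V+Vh^{-1}\dot h),$$
and it becomes $v\mapsto\dot v-[A,v]$. Hence
$$\nabla dh(\xi,\eta)=\xi\big(\psi(\eta)\big)-[A(\xi),\psi(\eta)]-\psi(\nabla_\xi\eta). \tag{2}$$

On a Kähler manifold, $h$ is pluriharmonic if
$$\nabla dh(\xi,\eta)+\nabla dh(J\xi,J\eta)=0. \tag{3}$$
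This condition does not depend on the Kähler metric. It says that $h$ is harmonic on every holomorphic curve.

### 2.2 Puiseux expansions along $M$

Near $b\in M$ take real-analytic coordinates $(x,r)$, where $x$ ranges over $M$. Let $\mathcal T_b$ be the ring of germs of functions on $U^+$ of the form
$$r^{-m}u(x,r^{1/q}),$$
with $m\ge 0$ and $q\ge1$ integers and $u$ real-analytic near $(b,0)$. This ring contains $\sqrt r$ and is stable under real-analytic vector fields.

An element of $\mathcal T_b$ which is $O(\log(1/r))$ contains no negative power of $r$. It therefore extends continuously to $M$ near $b$.

We call $b$ *tame* for $h$ if the entries of $a$ and $a^{-1}$ belong to $\mathcal T_b$. The tame points form an open subset of $M$.

**Lemma 4.** *If $h$ is real-meromorphic, then a general point of $M$ is tame.*

*Proof.* A nonzero real-analytic function can be written locally as $r^mu$ with $u|_M\not\equiv0$. Thus, at a general point, the entries of $h$ lie in $\mathcal T_b$, and each leading principal minor $\Delta_i$ is a power of $r$ times a positive real-analytic function. Hence $\Delta_i^{\pm1/2}\in\mathcal T_b$.

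For $j\ge i$ we have
$$a_{ij}=\frac{\Delta_{ij}}{\sqrt{\Delta_{i-1}\Delta_i}},$$
where $\Delta_0=1$ and $\Delta_{ij}$ is the minor with rows $1,\dots,i$ and columns $1,\dots,i-1,j$. Since $\det a=\sqrt{\Delta_N}$, the lemma follows. ∎

### 2.3 The model domain

Let
$$\mathcal S=\{(w,u)\in\mathbb C\times\mathbb C^{n-1}:\ y:=\operatorname{Im}w-|u|^2>0\},$$
with the complex hyperbolic metric $g_0:=g_y$. Write $x=\operatorname{Re}w$ and $(\ell,m)=\sum\ell_j\bar m_j$. In the real coordinates $(x,y,u)$ consider the vector fields
$$X=y\partial_x,\qquad Y=y\partial_y,\qquad E_\ell=\sqrt y\,\big(\partial_\ell-2\operatorname{Im}(\ell,u)\,\partial_x\big),$$
where $\partial_\ell$ is the derivative in the direction $\ell\in\mathbb C^{n-1}$. They span a solvable Lie algebra $\mathfrak s$, with
$$[Y,X]=X,\quad [Y,E_\ell]=\tfrac12E_\ell,\quad [X,E_\ell]=0,\quad [E_\ell,E_m]=4\operatorname{Im}(\ell,m)X. \tag{4}$$

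The fields $X,Y$ are orthonormal and orthogonal to every $E_\ell$. Also $|E_\ell|^2=4|\ell|^2$, $JX=Y$ and $JE_\ell=E_{i\ell}$. Koszul's formula and $\nabla J=0$ give, for $\xi\in\mathfrak s$,
$$\nabla_Y\xi=0,\quad \nabla_\xi Y=-[Y,\xi],\quad \nabla_XX=Y,\quad \nabla_XE_\ell=\tfrac12JE_\ell,\quad \nabla_{E_\ell}E_\ell=2|\ell|^2Y. \tag{5}$$

A map $\mathcal S\to\mathcal P$ is called *homogeneous* if $\theta(\xi)$ is constant for every $\xi\in\mathfrak s$.

## 3 Construction of homogeneous limits

Throughout this section $h:U^+\to\mathcal P$ is pluriharmonic and $b$ is tame. Let $L_1,\dots,L_{2n-2}$ be a real-analytic frame of $\ker dr\cap J\ker dr$ near $b$, and put
$$\widetilde Y=r\nu,\qquad \widetilde X=-rJ\nu,\qquad \widetilde E_j=\sqrt r\,L_j .$$

### 3.1 Boundary values of the connection form

**Proposition 5.** *The matrices $\theta(\widetilde X)$, $\theta(\widetilde Y)$ and $\theta(\widetilde E_j)$ have entries of the form $u(x,r^{1/q})$ with $u$ real-analytic. In particular, they extend continuously to $M$ near $b$.*

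*Proof.* The entries lie in $\mathcal T_b$, so it suffices to bound them by $C\log(1/r)$. The entries of $h^{\pm1}$ are $O(r^{-m})$ for some $m$. Hence $\operatorname{dist}(h,I)\le C\log(1/r)$ near $b$.

Let $z\in U^+$ be close to $b$, and put $t=r(z)$. Consider the affine discs
$$\{z+\zeta\nu(z):|\zeta|<ct\},\qquad \{z+\zeta L_j(z):|\zeta|<c\sqrt t\}.$$
For a small constant $c$, independent of $z$, we have $t/2\le r\le 2t$ on each of them. For the second disc this holds because $dr$ vanishes on the complex line spanned by $L_j(z)$.

The map $h$ is harmonic on these discs. By the gradient estimate of Lemma 14,
$$\|dh(\xi)\|\le C\log(1/t)\qquad\text{for }\xi=\widetilde X,\ \widetilde Y,\ \widetilde E_j .$$
Since $\|\theta(\xi)\|\le\|dh(\xi)\|$, the proposition follows. ∎

### 3.2 The rescaling argument

**Proposition 6.** *Let $z_k\to b$ in $U^+$. There are holomorphic embeddings $\delta_k$ into $U^+$, defined on open sets exhausting $\mathcal S$, and isometries $\tau_k$ of $\mathcal P$, with the following properties.*

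1. *The points $\delta_k^{-1}(z_k)$ stay in a compact subset of $\mathcal S$, and $\delta_k\to b$ locally uniformly.*
2. *$\delta_k^*g_r\to g_0$ smoothly on compact sets. Also $\delta_k^*\widetilde X\to X$ and $\delta_k^*\widetilde Y\to Y$.*
3. *$\tau_k\circ h\circ\delta_k$ converges smoothly on compact sets to a homogeneous pluriharmonic map $h_\infty$. Its constants $\theta(\xi)$ are the values at $b$ given by Proposition 5.*

*Proof.* Let $b_k\in M$ be the point nearest to $z_k$, and put $t_k=r(z_k)$. By strong pseudoconvexity there are holomorphic coordinates $(w,u)$ centered at $b_k$, depending continuously on the center, in which
$$r=\operatorname{Im}w-|u|^2+O(|w|^2+|w||u|+|u|^3).$$
In these coordinates put $\delta_k(w,u)=(t_kw,\sqrt{t_k}\,u)$. Then $t_k^{-1}\,r\circ\delta_k\to y$ smoothly on compact sets, so $\delta_k^*g_r\to g_0$. Since $|z_k-b_k|=O(t_k)$, property 1 holds.

At $b_k$ we have $dw(\nu)=i$. This gives $\delta_k^*\widetilde Y\to Y$ and $\delta_k^*\widetilde X\to X$.

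Let $\ell_j=du(L_j(b))$, computed in the coordinates centered at $b$. At the point $\delta_k(w,u)$, the equation $\partial r(L_j)=0$ gives
$$du(L_j)=\ell_j+o(1),\qquad dw(L_j)=2i\sqrt{t_k}\,(\ell_j,u)+o(\sqrt{t_k}).$$
Hence $\delta_k^*\widetilde E_j\to E_{\ell_j}$. The $\ell_j$ form a real basis of $\mathbb C^{n-1}$. By Proposition 5, $\delta_k^*\theta$ therefore converges locally uniformly to a form $\theta_\infty$ which is constant on $\mathfrak s$.

Put $o=(i,0)$ and
$$a_k=(a\circ\delta_k)\,a(\delta_k(o))^{-1}.$$
Then $a_k(o)=I$ and $da_k\,a_k^{-1}=\delta_k^*\theta$. Integration along paths shows that $a_k$ converges in $C^1$ on compact sets.

The map $h_k=a_k^*a_k$ differs from $h\circ\delta_k$ by an isometry of $\mathcal P$, so it is pluriharmonic. By elliptic regularity the convergence of $h_k$ is smooth. The limit is pluriharmonic and has connection form $\theta_\infty$. ∎

## 4 Proof of Theorem 1

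Let $h:\mathcal S\to\mathcal P$ be homogeneous and pluriharmonic. Put
$$P=\theta(X),\qquad Q=\theta(Y),\qquad U_\ell=\theta(E_\ell).$$
By (1), $[\theta(\xi),\theta(\eta)]=-\theta([\xi,\eta])$ for $\xi,\eta\in\mathfrak s$. So (4) gives
$$[Q,P]=-P,\qquad [Q,U_\ell]=-\tfrac12U_\ell. \tag{6}$$

We have $[A(\xi),\psi(\xi)]=[\theta(\xi),\theta(\xi)^*]$. Take $\xi=\eta=X$ in (3). By (2) and (5) we obtain
$$[P,P^*]+[Q,Q^*]+Q+Q^*=0. \tag{7}$$

### 4.1 The $\mathfrak{sl}_2$-triple

**Lemma 7.** *Let $Q$ be upper triangular with real diagonal. Suppose that $[Q,P]=-P$ and that (7) holds. Then $Q$ is diagonal, and $H:=-2Q$ satisfies*
$$[P,P^*]=H,\qquad [H,P]=2P,\qquad [H,P^*]=-2P^*.$$
*In particular, $\operatorname{tr}H^2\in\Lambda_N$.*

*Proof.* Put $W=[Q,Q^*]$. We have $\operatorname{tr}(WQ)=\operatorname{tr}(WQ^*)=0$. Pairing (7) with $W$ therefore gives
$$-\|W\|^2=\operatorname{tr}\big(W[P,P^*]\big)=\langle[W,P],P\rangle=\|[Q^*,P]\|^2-\|[Q,P]\|^2 .$$
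The last equality uses $\operatorname{ad}W=[\operatorname{ad}Q,\operatorname{ad}Q^*]$ and $(\operatorname{ad}Q)^*=\operatorname{ad}Q^*$.

On the other hand,
$$\langle[Q^*,P],P\rangle=\langle P,[Q,P]\rangle=-\|P\|^2 .$$
By the Cauchy–Schwarz inequality, $\|[Q^*,P]\|\ge\|P\|=\|[Q,P]\|$. Thus $W=0$.

A normal triangular matrix is diagonal, so $Q=Q^*$. The three relations now follow from (7) and $[Q,P]=-P$. They define a representation of $\mathfrak{sl}_2$ on $\mathbb C^N$. On an irreducible summand of dimension $d$, the trace of $H^2$ is $d(d^2-1)/3$. ∎

### 4.2 Geometry of homogeneous pluriharmonic maps

**Proposition 8.** *With $\lambda=\operatorname{tr}H^2$, we have $h^*ds^2=\lambda g_0$ and $\nabla dh(X,\cdot)=\nabla dh(Y,\cdot)=0$. Furthermore,*
$$\nabla dh(E_\ell,E_\ell)=2|\ell|^2H-[U_\ell,U_\ell^*]. \tag{8}$$

*Proof.* By Lemma 7, $A(Y)=0$ and $\psi(Y)=-H$. Since $\nabla_Y\xi=0$ for $\xi\in\mathfrak s$, formula (2) gives $\nabla dh(Y,\cdot)=0$. By (3), also $\nabla dh(X,\cdot)=0$. Formula (8) follows from (2) and (5).

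Put $\beta=h^*ds^2-\lambda g_0$. This tensor is constant on $\mathfrak s$, and
$$(\nabla_\xi\beta)(\eta,\zeta)=\langle\nabla dh(\xi,\eta),dh(\zeta)\rangle+\langle dh(\eta),\nabla dh(\xi,\zeta)\rangle. \tag{9}$$
By (6), $P$ and $U_\ell$ are commutators with $H$, so $\operatorname{tr}(HP)=\operatorname{tr}(HU_\ell)=0$. Hence $\beta(Y,\cdot)=0$.

Take $\eta=Y$ in (9). Using (5), we find
$$\beta([Y,\xi],\zeta)=\langle dh(Y),\nabla dh(\xi,\zeta)\rangle .$$
For $\xi=X$ this gives $\beta(X,\cdot)=0$. For $\xi=E_\ell$ and $\zeta=E_m$ it gives, by (3),
$$\beta(JE_\ell,JE_m)=-\beta(E_\ell,E_m).$$

Next take $\xi=X$ in (9). Then $\nabla_X\beta=0$. As $\nabla_XE_\ell=\frac12JE_\ell$, this means that
$$\beta(JE_\ell,E_m)+\beta(E_\ell,JE_m)=0,$$
or equivalently $\beta(JE_\ell,JE_m)=\beta(E_\ell,E_m)$. Therefore $\beta=0$. ∎

### 4.3 Conclusion of the proof

*Proof of Theorem 1.* By Lemma 4 we may take $b$ tame. Let $Q(b)$ be the boundary value of $\theta(\widetilde Y)$, and put $\lambda=4\operatorname{tr}Q(b)^2$. By Proposition 6 and Lemma 7, $\lambda\in\Lambda_N$.

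Given any sequence $z_k\to b$, apply Proposition 8 to the limit $h_\infty$ of Proposition 6. The maps and the metrics converge smoothly, and the points $\delta_k^{-1}(z_k)$ stay in a compact set. So assertions 1 and 2 hold along the sequence. When $n=1$, the fields $\widetilde X,\widetilde Y$ form an asymptotically orthonormal frame, and hence $\nabla dh\to0$.

The number $\lambda$ depends continuously on the tame point and takes integer values. It is therefore constant near $b$.

If $\lambda=0$, then $\theta(\widetilde Y)$ vanishes on $M$ near $b$. Proposition 5 gives $\|dh(\nu)\|=O(r^{1/q-1})$. Integrating along $\nu$, we see that $h$ is bounded near $b$.

If $\lambda>0$, then $h_\infty$ maps each integral curve of $Y$ onto a complete geodesic. Thus $h$ is unbounded in every neighborhood of $b$. ∎

**Remark 1.** Real-meromorphy was used only through Lemma 4. By the Puiseux theorem with parameters [Pa84], a semialgebraic map also has a dense open set of tame points, and Theorem 1 holds at each of them.

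**Remark 2.** Every value in $\Lambda_N$ occurs. For $n=1$ and a triple as in Lemma 7, take $h=e^{xP^*}y^{-H}e^{xP}$.

For $n\ge2$ the tensor (8) need not vanish. The following form of Mok's example [Mo16] maps $\mathcal S$ into the Siegel upper half-space of degree $n$:
$$Z(w,u)=\begin{pmatrix}w-i\,u^tu&\sqrt2\,u^t\\ \sqrt2\,u&iI_{n-1}\end{pmatrix}.$$
It satisfies $\det\operatorname{Im}Z=y$, so it is a homothety. It is equivariant under the dilations and the Heisenberg translations of $\mathcal S$. At $(i,0)$, the vector $\partial Z/\partial w$ has rank one and $\partial Z/\partial u_1$ has rank two. The ambient holomorphic sectional curvatures in these two directions differ, so $Z$ is not totally geodesic.

## 5 Applications

### 5.1 Horizontal submanifolds of period domains

Let $G=\operatorname{Aut}(V_{\mathbb R},S)$. For $F\in D$ with Weil operator $C_F$, let $\eta(F)\in\mathcal P$ be the Hodge form $S(C_Fv,\bar w)$. We use the following standard facts (see [Sc73, CT89, Si92]).

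- The map $\eta$ is proper. Its image is the symmetric space of $G$, which is totally geodesic in $\mathcal P$.
- The entries of $\eta$ are rational functions of the real affine coordinates of $\check D$.
- The space $D$ carries a complete invariant metric for which $\eta$ is a Riemannian submersion onto its image. The horizontal subbundle $\mathfrak g^{-1,1}$ is orthogonal to the fibers. We fix such a metric.
- If $\mu$ is holomorphic and horizontal, then $\eta\circ\mu$ is pluriharmonic.

**Lemma 9.** *Let $\mu$ be a horizontal map into $D$, and put $h=\eta\circ\mu$. Then $d\mu$ and $\nabla d\mu$ are the lifts of $dh$ and $\nabla dh$ orthogonal to the fibers of $\eta$.*

*Proof.* The assertion on $d\mu$ is clear. By O'Neill's formulas, the component of $\nabla d\mu(\xi,\zeta)$ orthogonal to the fibers is the lift of $\nabla dh(\xi,\zeta)$. The component along the fibers is O'Neill's integrability tensor evaluated on $d\mu(\xi)$ and $d\mu(\zeta)$. That tensor is skew-symmetric, whereas $\nabla d\mu$ is symmetric. So this component vanishes. ∎

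*Proof of Theorem 2.* The map $h=\eta\circ\mu$ is pluriharmonic and locally real-meromorphic along $M$. Since $\mu(b)\in\partial D$ and $\eta$ is proper, $h$ is unbounded near $b$. Thus Theorem 1 applies with $\lambda>0$.

By Lemma 9, $\mu$ is an immersion near $b$ with the stated induced metric. Its second fundamental form is the normal part of $\nabla d\mu$, which gives the assertions on $\sigma$.

For $n=1$, the rescaled induced metrics converge smoothly to $\lambda g_0$. That metric has curvature $-1/\lambda$. ∎

The adjoint representation embeds a bounded symmetric domain totally geodesically into some $\mathcal P$, by a map which is rational in the Harish-Chandra coordinates and their conjugates. So Theorem 1 with $n=1$ also gives a new proof of [CM22, Theorem 1].

### 5.2 Closures of horizontal curves in arithmetic quotients

The difficulty in Theorem 3 is that the curve might escape to infinity in $\Gamma\backslash D$ as it approaches $M$. We exclude this by a theorem of Kleinbock and Margulis.

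A function $f$ on an interval $I$ is *$(C,\alpha)$-good* if, for every subinterval $I'\subset I$ and every $\varepsilon>0$,
$$\big|\{x\in I':|f(x)|<\varepsilon\sup\nolimits_{I'}|f|\}\big|\le C\varepsilon^\alpha|I'| .$$

**Theorem 10** ([KM98, Theorem 5.2]). *Let $B$ be an interval, and let $\widetilde B$ be the concentric interval $3^N$ times as long. Let $q_x$, $x\in\widetilde B$, be a continuous family of inner products on $\mathbb R^N$, and let $0<\rho\le1/N$. Suppose that the $q_x$-covolume of every nonzero primitive subgroup of $\mathbb Z^N$ is $(C,\alpha)$-good on $\widetilde B$ and has supremum at least $\rho$ on $B$.*

*Then, for $\varepsilon\le\rho$, the set of $x\in B$ for which $\mathbb Z^N$ has a nonzero vector of $q_x$-length less than $\varepsilon$ has measure at most $C'(\varepsilon/\rho)^\alpha|B|$. Here $C'$ depends only on $N$, $C$ and $\alpha$.*

Let $n=1$. Choose a holomorphic coordinate $z=x+iy$ in which $M$ is the real axis, and take $r=y$. Near a general point $b$, some power of $y$ times $h=\eta\circ\mu$ is real-analytic, and Theorem 2 holds at all nearby points of $M$.

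For $w\in\bigwedge^jV_{\mathbb R}$, write $\|w\|_z$ for the Hodge norm at $\mu(z)$, and write $|w|$ for a fixed Euclidean norm.

**Lemma 11.** *After replacing $b$ by a nearby point, there are an interval $I\ni b$ and constants $C,\alpha$ with the following property. For all small $y>0$ and all $w$, the function $x\mapsto\|w\|_{x+iy}$ is $(C,\alpha)$-good on $I$.*

*Proof.* For some integer $m$, the functions $y^m\|w\|^2_{x+iy}$ are linear combinations of finitely many functions which are real-analytic near $(b,0)$ and do not depend on $w$. Apply Lemma 15 and take square roots. ∎

**Lemma 12.** *Let $B$ be a small closed interval centered at $b$. There is $c>0$ such that, for all small $y>0$ and all $w$,*
$$\max_{x\in B}\|w\|_{x+iy}\ge c|w| .$$

*Proof.* Along a geodesic of $\mathcal P$, the logarithm of the squared norm of $w$ is the logarithm of a sum of exponentials. It is therefore convex. As $h$ is harmonic, $z\mapsto\log\|w\|_z$ is subharmonic.

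Normalize $|w|=1$. Fix a small $y_0>0$, and put $z_0=b+iy_0/2$. For $y\le y_0/4$ consider the rectangle $R_y=B\times[y,y_0]$. On $R_y$ we have
$$\log\|w\|_z\le C+C\,|\log\operatorname{Im}z|,\qquad\text{and}\qquad \log\|w\|_{z_0}\ge-C .$$

The harmonic measure of $R_y$ at $z_0$ has density bounded independently of $y$. Its lower side has mass $\kappa_y\ge\kappa>0$. The function $|\log\operatorname{Im}z|$ has uniformly bounded integral over the other three sides. Hence
$$-C\le\kappa_y\log\max_{x\in B}\|w\|_{x+iy}+C'.$$
This proves the lemma. ∎

**Proposition 13.** *There are points $z_k=x_k+iy_k$, with $x_k\in B$ and $y_k\to0$, and elements $\gamma_k\in\Gamma$, such that $\gamma_k\mu(z_k)$ converges in $D$.*

*Proof.* Choose $B$ so that $\widetilde B\subset I$. The covolume of a primitive subgroup is $\|w\|_z$ for a nonzero integral $w$. Lemmas 11 and 12 therefore verify the hypotheses of Theorem 10, uniformly in $y$.

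Consequently there is $\varepsilon>0$ with the following property. For every small $y$ there is $x\in B$ such that all nonzero vectors of $V_{\mathbb Z}$ have Hodge length at least $\varepsilon$ at $x+iy$. Choose such points $z_k$ with $y_k\to0$.

The covolume of $V_{\mathbb Z}$ is constant. By Mahler's criterion, $V_{\mathbb Z}$ has bases whose Hodge lengths at $z_k$ are uniformly bounded. Since $|S(v,v')|\le\|v\|_{z_k}\|v'\|_{z_k}$, the integral Gram matrices of $S$ in these bases are bounded. After passing to a subsequence they are all equal, so the bases differ by elements of $\Gamma$.

Thus $\eta(\gamma_k\mu(z_k))$ is bounded in $\mathcal P$ for suitable $\gamma_k\in\Gamma$. The proposition follows from the properness of $\eta$. ∎

*Proof of Theorem 3.* We may assume that $x_k$ converges in $B$. Put
$$\mu_k(z)=\gamma_k\,\mu(x_k+y_kz).$$
These maps are defined on open sets exhausting the upper half-plane, and $\mu_k(i)$ converges.

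By Theorem 1 and Lemma 9, the metrics induced by $\mu_k$ converge locally uniformly to $\lambda g_0$, with $\lambda>0$, and $\nabla d\mu_k\to0$. Since $D$ is complete, a subsequence converges to a holomorphic horizontal homothety $\mu_\infty$ with $\nabla d\mu_\infty=0$. It is injective, because $\eta\circ\mu_\infty$ is a totally geodesic homothety into the Hadamard manifold $\mathcal P$.

The image $\Delta$ of $\mu_\infty$ is therefore a horizontal geodesic disc. By construction, $\pi(\Delta)$ lies in the closure of $\pi(\mu(U^+))$.

Let $F=\mu_\infty(i)$. The tangent plane of $\Delta$ at $F$ is
$$\mathfrak m=\{\xi+\bar\xi:\xi\in\mathbb C\xi_0\}$$
for some $\xi_0\in\mathfrak g^{-1,1}$. Since $\eta(\Delta)$ is totally geodesic and negatively curved, $\mathfrak m$ is a Lie triple system and $\mathfrak m+[\mathfrak m,\mathfrak m]\cong\mathfrak{sl}_2(\mathbb R)$. Moreover $[\mathfrak m,\mathfrak m]\subset\mathfrak g^{0,0}$ fixes $F$. Hence $\Delta=\exp(\mathfrak m)F$ is the orbit of the corresponding connected subgroup of $G$, and this subgroup is generated by unipotent one-parameter subgroups.

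By Ratner's theorem [Ra91], the closure of any orbit of this subgroup in $\Gamma\backslash G$ is a closed orbit of finite volume of a connected subgroup containing it. The orbit map $\Gamma\backslash G\to\Gamma\backslash D$ through $F$ is proper, so the last assertion of the theorem follows. ∎

## 6 Appendix

We include proofs of the two elementary estimates used above. The first is a special case of Cheng's gradient estimate [Ch80].

**Lemma 14.** *Let $f$ be a harmonic map from a Euclidean disc of radius $R$ into a ball of radius $L$ in $\mathcal P$. Then $\|df\|\le CL/R$ at the center of the disc, with an absolute constant $C$.*

*Proof.* Put $e=\|df\|^2$, and let $v$ be the squared distance from $f$ to the center of the ball. Since $\mathcal P$ is a Hadamard manifold, $\Delta e\ge0$ and $\Delta v\ge2e$.

Integrate the second inequality against a cutoff function $\chi$ which equals $1$ on the concentric disc of radius $R/2$ and satisfies $|\Delta\chi|\le C/R^2$. This bounds the integral of $e$ over that disc by $CL^2$. The mean value inequality for $e$ completes the proof. ∎

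**Lemma 15.** *Let $F_1,\dots,F_m$ be real-valued real-analytic functions of $(x,y)$ near $(b,0)$. For every $b'$ near $b$, outside a discrete set, there are an interval $I\ni b'$ and constants $C,\alpha$ with the following property. For all small $y>0$, every linear combination of the functions $F_i(\cdot,y)$ is $(C,\alpha)$-good on $I$.*

*Proof.* Choose real-analytic germs $G_1,\dots,G_d$ which form a basis of the span of the $F_i$ over the field of meromorphic germs in $y$. Their Wronskian $W$ with respect to $x$ is not identically zero.

If a nontrivial real combination of the $G_i$ vanishes on $y=0$, divide it by $y$ and substitute it for one of the $G_i$ occurring in it. This lowers the order of vanishing of $W$ along $y=0$. After finitely many steps, the functions $G_i(\cdot,0)$ are linearly independent, so $W(\cdot,0)\not\equiv0$.

Choose $b'$ with $W(b',0)\ne0$. On a small interval $I\ni b'$, and for all small $y>0$, every combination $f$ of the $F_i(\cdot,y)$ satisfies a monic linear differential equation of order $d$. Its coefficients are bounded independently of $y$.

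Rescale a subinterval of $I$ to $[0,1]$, and normalize $\sup|f|=1$ there. The coefficients remain bounded. By Gronwall's inequality and the Arzelà–Ascoli theorem, there are uniform positive constants $c,C$ such that on $[0,1]$
$$\max_{j<d}|f^{(j)}|\ge c,\qquad \max_{j\le d}|f^{(j)}|\le C .$$
Thus $[0,1]$ splits into a bounded number of intervals, on each of which $|f^{(j)}|\ge c/2$ for some $j<d$.

On such an interval, the set $\{|f|<\varepsilon\}$ is empty for small $\varepsilon$ if $j=0$. If $j\ge1$, it has measure $O(\varepsilon^{1/j})$ by the usual sublevel set estimate. We may therefore take $\alpha=1/d$. ∎
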